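\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of close-to-equilibrium regularity]{A short proof of close-to-equilibrium regularity for reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complex balanced reaction-diffusion systems of order $1+4/d$ in dimension $d\leq 4$ were shown in [B.Q. Tang, J. Evol. Equ. 18 (2018)] to have global classical solutions, converging exponentially in $L^\infty$, when the initial data are $L^2$-close to a positive equilibrium. We give a short proof of this theorem which is the same in every dimension. Global existence and $L^\infty$-decay follow together from $L^2$-decay by one application of Duhamel's formula, on a time interval whose length is chosen from the supremum of the solution. No bootstrap and no higher Sobolev estimate is needed. An extension to reactions of any order, with closeness measured in $L^p$, is also given.
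\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 35K57, 35B40, 35B45, 92C42

\medskip
\noindent{\bf Keywords:} Reaction-diffusion systems; Complex balance; Critical growth; Duhamel's formula.

\section{Introduction and main results}

This note gives a short proof that a mass action reaction-diffusion system cannot blow up when it starts close, in $L^2$, to a complex balanced equilibrium. Let $N$ species $S_1,\ldots,S_N$ take part in the reactions
\[
 y_{r,1}S_1+\ldots+y_{r,N}S_N \xrightarrow{k_r} y'_{r,1}S_1+\ldots+y'_{r,N}S_N,\qquad r=1,\ldots,R,
\]
with rate constants $k_r>0$ and {\it complexes} $y_r,y_r'\in(\{0\}\cup[1,\infty))^N$. The species diffuse in a bounded domain $\Omega\subset\mathbb R^d$ with boundary of class $C^{2+\alpha}$, $\alpha>0$, and outer normal $\nu$. With $D=\mathrm{diag}(d_1,\ldots,d_N)$, $d_i>0$, the concentrations $u=(u_1,\ldots,u_N)$ satisfy
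\begin{equation}\label{system}
 \begin{aligned}
  \partial_tu-D\Delta u&=f(u), && x\in\Omega,\quad t>0,\\
  \partial_\nu u&=0, && x\in\partial\Omega,\quad t>0,\\
  u(x,0)&=u_0(x), && x\in\Omega,
 \end{aligned}
\end{equation}
where
\begin{equation}\label{f}
 f(u)=\sum_{r=1}^Rk_ru^{y_r}(y_r'-y_r),\qquad u^{y_r}=\prod_{i=1}^Nu_i^{y_{r,i}}.
\end{equation}
The {\it order} $\mu$ of the network is the largest sum of the entries of a complex. Thus
\begin{equation}\label{growth}
 |f(u)|\leq C(1+|u|)^\mu\quad\text{for all } u\in[0,\infty)^N.
\end{equation}
The values of $f$ lie in $\mathcal S=\mathrm{span}\{y_r'-y_r: r=1,\ldots,R\}$. If $\mathbb Q$ is a matrix with kernel $\mathcal S$ and $\overline u=|\Omega|^{-1}\int_\Omega u\,dx$, then the entries of $\mathbb Q\,\overline u$ are conserved by \eqref{system}.

\medskip
Global existence for such systems is surveyed in \cite{Pie10}. For quadratic systems with mass control it holds for all bounded data, see \cite{FMT20} and the references there. The following results concern data near an equilibrium.
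\begin{itemize}
 \item C\'aceres and Ca\~nizo \cite{CC17} proved global regularity and exponential convergence for $L^2$-close data, for quadratic detailed balanced systems with $d\leq4$.
 \item Tang \cite[Theorem 1.1]{Tan18} extended this to complex balanced systems with $d\leq 4$ and $\mu=1+4/d$. This is the theorem we reprove.
 \item Cupps, Morgan and Tang \cite{CMT21} removed the restrictions on $d$ and $\mu$, at the price of measuring closeness in $L^\infty$.
 \item Agresti, Kniely and Tang \cite[Theorem 5.1]{AKT26} treated any order $\mu$ on the torus, allowing transport noise, in an $L^q$-setting with $q>2$ and $q\geq d(\mu-1)/2$. They combine the spectral gap with an argument in the spirit of Moser iteration.
\end{itemize}
The last two results do not contain the $L^2$ statement, and the only proof of it known to us is the original one. We prove it in the following slightly stronger form.

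\begin{theorem}\label{main}
 Let $d\geq1$ and $\mu\leq 1+4/d$, and let $u_\infty\in(0,\infty)^N$ be a complex balanced equilibrium (see Definition \ref{CB}). There are $\varepsilon,\lambda,C>0$, depending only on $\Omega$, $D$, the reactions and $u_\infty$, with the following property. If $u_0\in L^\infty(\Omega)^N$ is nonnegative and
 \[
  \mathbb Q\,\overline u_0=\mathbb Q\,u_\infty,\qquad \sum_{i=1}^N\|u_{i,0}-u_{i,\infty}\|_{L^2(\Omega)}\leq\varepsilon,
 \]
 then the classical solution of \eqref{system} is global, and for all $t\geq0$
 \[
  \sum_{i=1}^N\|u_i(t)-u_{i,\infty}\|_{L^\infty(\Omega)}\leq Ce^{-\lambda t}\sum_{i=1}^N\|u_{i,0}-u_{i,\infty}\|_{L^\infty(\Omega)}.
 \]
\end{theorem}

As in \cite{Tan18}, boundary equilibria are allowed, and $u_0$ may be arbitrarily large in $L^\infty$. In addition, the condition $d\leq4$ is dropped and the dependence of the bound on $u_0$ is explicit. The two proofs compare as follows.
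\begin{itemize}
 \item Both start from a spectral gap and deduce decay in $L^2$. This plan is due to \cite{CC17,Tan18}, and Lemmas \ref{gap} and \ref{L2} below are essentially \cite[Lemmas 3.1, 3.3 and 4.5]{Tan18}. We prove them again in a few lines. A weighted scalar product removes the comparison of coefficients and the argument by contradiction, and differentiability of $f$ at $u_\infty$ replaces the expansion of the monomials.
 \item The main simplification is in the passage from $L^2$ to $L^\infty$. In \cite{Tan18} it takes $L^p$ energy estimates, closed separately for $d=1,2,3,4$; two regularity lemmas for the inhomogeneous heat equation with constants polynomial in time; polynomial bounds in $H^2$ or $H^3$; and an interpolation with the $L^2$-decay. All of this is replaced by Lemma \ref{window}, whose proof is one linear inequality for one number.
\end{itemize}

\medskip
The idea of that lemma is the following. Let $v=u-u_\infty$, and suppose that the supremum $M$ of $|v|$ up to some time is large. Duhamel's formula on $[t-\tau,t]$ gives
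\[
 \|v(t)\|_{L^\infty}\leq C\tau^{-d/4}\|v(t-\tau)\|_{L^2}+C\tau M^{1+4/d}.
\]
For $\tau=\theta M^{-4/d}$ the right hand side is at most $C(\theta^{-d/4}\varepsilon+\theta)M$. This is below $M/2$ if first $\theta$ and then $\varepsilon$ are small, however large $M$ is. So the supremum comes from times $t\leq\tau$, where it is controlled by the initial data.

The ingredients of this argument are classical. The time scale $M^{1-\mu}$ and the critical exponent $d(\mu-1)/2$ come from the theory of the semilinear heat equation \cite{Wei81,BC96,QS19}, and balancing two terms of a heat kernel representation through a free parameter is also the device behind the interpolation lemma of \cite{FMT20}. Small critical data are usually handled in time-weighted norms, as in \cite{Wei81,BC96} or in the abstract theory of \cite{MRW24}. We need none of these results. Besides local existence, we quote only the Poincar\'e inequality, one Gagliardo--Nirenberg inequality and the $L^p$--$L^\infty$ bound for the heat semigroup. All of these are used in \cite{Tan18} as well.

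\medskip
{\bf Notations:} The equilibrium $u_\infty$ is fixed, and $\mathbb R^N$ carries the scalar product and norm
\[
 \langle\xi,\eta\rangle=\sum_{i=1}^N\frac{\xi_i\eta_i}{u_{i,\infty}},\qquad |\xi|=\langle\xi,\xi\rangle^{1/2}.
\]
For $w:\Omega\to\mathbb R^N$ we write $\|w\|_p$ for the $L^p(\Omega)$-norm of $|w|$, which is equivalent to $\sum_i\|w_i\|_{L^p(\Omega)}$, and we set $\|w\|_{H^1}^2=\|w\|_2^2+\sum_{j=1}^d\|\partial_jw\|_2^2$. Positive constants $c,C$ may change from line to line. They never depend on time or on $u_0$.

\medskip
Section \ref{sec:CB} recalls complex balance and Section \ref{sec:gap} derives the spectral gap. Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:ext}, which is not needed for it, treats reactions of any order.

\section{Complex balanced networks}\label{sec:CB}

Write $\kappa_r=k_ru_\infty^{y_r}>0$ for the rate of the $r$-th reaction at $u_\infty$.

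\begin{definition}[\cite{HJ72}]\label{CB}
 The state $u_\infty\in(0,\infty)^N$ is a {\normalfont complex balanced equilibrium} if
 \[
  \sum_{\{r:\,y_r=y\}}\kappa_r=\sum_{\{r:\,y_r'=y\}}\kappa_r\quad\text{for every complex } y.
 \]
\end{definition}

Multiplying by $\varphi(y)$ and summing over the complexes, we obtain
\begin{equation}\label{balance}
 \sum_{r=1}^R\kappa_r\big(\varphi(y_r')-\varphi(y_r)\big)=0\quad\text{for every function }\varphi:\mathbb R^N\to\mathbb R.
\end{equation}
Linear functions $\varphi$ give $f(u_\infty)=0$. Quadratic ones will give the spectral gap.

\section{Spectral gap of the linearisation}\label{sec:gap}

Let $L=f'(u_\infty)$. The differential of $u\mapsto u^y$ at $u_\infty$ is $\xi\mapsto u_\infty^y\langle y,\xi\rangle$, so
\[
 L\xi=\sum_{r=1}^R\kappa_r\langle y_r,\xi\rangle\,(y_r'-y_r).
\]
The computation below is the usual one for the Dirichlet form of a stationary Markov chain, here on the set of complexes.

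\begin{lemma}\label{gap}
 There is $\lambda\in(0,1]$ such that every $w\in H^1(\Omega)^N$ with $\overline w\in\mathcal S$ satisfies
 \[
  \mathcal E(w):=\sum_{j=1}^d\int_\Omega\langle D\partial_jw,\partial_jw\rangle\,dx-\int_\Omega\langle Lw,w\rangle\,dx\;\geq\;3\lambda\|w\|_{H^1}^2.
 \]
\end{lemma}

\begin{proof}
 Use $2a(b-a)=(b^2-a^2)-(b-a)^2$ with $a=\langle y_r,\xi\rangle$ and $b=\langle y_r',\xi\rangle$, multiply by $\kappa_r$ and sum over $r$. The terms $b^2-a^2$ cancel, by \eqref{balance} with $\varphi(y)=\langle y,\xi\rangle^2$. Hence
 \[
  q(\xi):=-\langle L\xi,\xi\rangle=\frac12\sum_{r=1}^R\kappa_r\langle y_r'-y_r,\xi\rangle^2.
 \]
 The quadratic form $q$ is nonnegative and vanishes only on vectors orthogonal to $\mathcal S$. It is therefore convex on $\mathbb R^N$ and positive definite on $\mathcal S$, and Jensen's inequality gives
 \[
  \int_\Omega q(w)\,dx\geq|\Omega|\,q(\overline w)\geq c\|\overline w\|_2^2.
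 \]
 By Poincar\'e's inequality, the first term of $\mathcal E(w)$ is at least $c\|w-\overline w\|_{H^1}^2$. It remains to note that $\|w\|_{H^1}^2=\|w-\overline w\|_{H^1}^2+\|\overline w\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first state the standard facts that we use. The function \eqref{f} is locally Lipschitz on $[0,\infty)^N$, and $f_i(u)\geq0$ whenever $u_i=0$. So the classical local theory applies.

\begin{theorem}[Local existence, \cite{Ama85,Pie10,Rot84}]\label{local}
 For nonnegative $u_0\in L^\infty(\Omega)^N$, system \eqref{system} has a unique nonnegative classical solution $u\in C([0,T_{\max});L^2(\Omega)^N)$ on a maximal interval. For $0<t_0<T<T_{\max}$, it is bounded on $\Omega\times[0,T]$, and $\partial_tu$, $\nabla u$, $\nabla^2u$ belong to $L^m(\Omega\times(t_0,T))$ for all $m<\infty$. If $\sup_{t<T_{\max}}\|u(t)\|_\infty<\infty$, then $T_{\max}=\infty$.
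\end{theorem}

The Gagliardo--Nirenberg inequality \cite{Nir59} gives, in every dimension,
\begin{equation}\label{GN}
 \int_\Omega|w|^{2+4/d}dx\leq C\|w\|_2^{4/d}\|w\|_{H^1}^2\quad\text{for all } w\in H^1(\Omega)^N.
\end{equation}
Let $P_tw=(e^{td_i\Delta}w_i)_{i=1}^N$, where $e^{t\Delta}$ is the Neumann heat semigroup. There is $K\geq1$ such that
\begin{equation}\label{heat}
 \|P_tw\|_\infty\leq K\|w\|_\infty,\qquad\|P_tw\|_\infty\leq Kt^{-d/(2p)}\|w\|_p\qquad\text{for } 0<t\leq1.
\end{equation}
Here $p\in[1,\infty)$ is fixed, and only $p=2$ is needed for Theorem \ref{main}. The first bound is the maximum principle. For the second see \cite[Section 2.4]{Dav89} or \cite[Lemma 2.5]{CC17}.

\medskip
From now on $u_0\in L^\infty(\Omega)^N$ is nonnegative and $\mathbb Q\,\overline u_0=\mathbb Q\,u_\infty$. Put $v=u-u_\infty$, $v_0=u_0-u_\infty$, and $F(\xi)=f(u_\infty+\xi)$ for $u_\infty+\xi\in[0,\infty)^N$. Then
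\begin{equation}\label{v}
 \partial_tv-D\Delta v=F(v)\ \text{ in }\Omega,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega.
\end{equation}
Since $\overline v_0\in\mathcal S$ and $\frac d{dt}\overline v=\overline{F(v)}\in\mathcal S$, we have $\overline v(t)\in\mathcal S$ for all $t<T_{\max}$.

Let $\lambda$ be as in Lemma \ref{gap}. For each $\sigma>0$ with $\mu\leq1+\sigma$ there is $C$ such that
\begin{equation}\label{remainder}
 |F(\xi)-L\xi|\leq\lambda|\xi|+C|\xi|^{1+\sigma}.
\end{equation}
Indeed, $F(0)=0$ and $F'(0)=L$, so the first term on the right suffices in a small ball around $0$. Outside this ball the second term suffices, by \eqref{growth}.

Take the scalar product of \eqref{v} with $v$ and integrate over $\Omega$. Lemma \ref{gap} and \eqref{remainder} give, for a.e. $t\in(0,T_{\max})$,
\begin{equation}\label{energy}
 \frac12\frac d{dt}\|v\|_2^2=-\mathcal E(v)+\int_\Omega\langle F(v)-Lv,v\rangle\,dx\leq-2\lambda\|v\|_{H^1}^2+C\int_\Omega|v|^{2+\sigma}dx.
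\end{equation}

\begin{lemma}\label{L2}
 Let $\mu\leq1+4/d$. There is $\varepsilon_0>0$ such that $\|v_0\|_2\leq\varepsilon_0$ implies
 \[
  \|v(t)\|_2\leq e^{-\lambda t}\|v_0\|_2\quad\text{for all } 0\leq t<T_{\max}.
 \]
\end{lemma}

\begin{proof}
 By \eqref{energy} with $\sigma=4/d$ and \eqref{GN},
 \[
  \frac12\frac d{dt}\|v\|_2^2\leq-\big(2\lambda-C_1\|v\|_2^{4/d}\big)\|v\|_{H^1}^2.
 \]
 Define $\varepsilon_0$ by $C_1(2\varepsilon_0)^{4/d}=\lambda$. As long as $\|v\|_2\leq2\varepsilon_0$, the right hand side is at most $-\lambda\|v\|_2^2$, and so $\|v(t)\|_2\leq e^{-\lambda t}\|v_0\|_2\leq\varepsilon_0$. By continuity, $\|v\|_2$ never reaches $2\varepsilon_0$.
\end{proof}

The next lemma is the key step. It turns decay in a critical Lebesgue norm into decay in $L^\infty$ at the same rate.

\begin{lemma}\label{window}
 Let $1\leq p<\infty$ and $\mu\leq1+2p/d$. There is $B>0$, independent of $u_0$, such that the following holds. If $0\leq\beta\leq1$, $0\leq\delta\leq1/(4B)$ and
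 \[
  \|v(t)\|_p\leq\delta e^{-\beta t}\quad\text{for all } 0\leq t<T_{\max},
 \]
 then $T_{\max}=\infty$ and $\|v(t)\|_\infty\leq2B(\|v_0\|_\infty+\delta)e^{-\beta t}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
 By \eqref{remainder} with $\sigma=2p/d$, we may enlarge the constant $K$ in \eqref{heat} so that
 \begin{equation}\label{F}
  |F(\xi)|\leq K(1+|\xi|)^{2p/d}|\xi|.
 \end{equation}
 Set $\theta=1/(12K^2)$ and $B=3K\theta^{-d/(2p)}\geq 3K$. Fix $T<T_{\max}$ and define
 \[
  M=\sup_{0\leq t\leq T}e^{\beta t}\|v(t)\|_\infty<\infty,\qquad\tau=\theta(1+M)^{-2p/d}\leq1.
 \]
 Given $t\in[0,T]$, we start Duhamel's formula for \eqref{v} at the time $t_0=\max\{t-\tau,0\}$:
 \[
  v(t)=P_{t-t_0}v(t_0)+\int_{t_0}^tP_{t-s}F(v(s))\,ds.
 \]
 For $s\in[t_0,t]$ we have $e^{\beta t}\leq3e^{\beta s}$ and $\|v(s)\|_\infty\leq Me^{-\beta s}\leq M$. Hence, by \eqref{heat} and \eqref{F},
 \[
  e^{\beta t}\Big\|\int_{t_0}^tP_{t-s}F(v(s))\,ds\Big\|_\infty\leq3K^2\tau(1+M)^{2p/d}M=\frac M4.
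 \]
 If $t\leq\tau$, then $t_0=0$ and we apply the first bound in \eqref{heat} to the other term. If $t>\tau$, then $t-t_0=\tau$ and we apply the second. This gives
 \[
  e^{\beta t}\|P_{t-t_0}v(t_0)\|_\infty\leq
  \begin{cases}
   3K\|v_0\|_\infty\leq B\|v_0\|_\infty&\text{if } t\leq\tau,\\
   3K\tau^{-d/(2p)}\delta=B\delta(1+M)&\text{if } t>\tau.
  \end{cases}
 \]
 Taking the supremum over $t\in[0,T]$ and using $B\delta\leq1/4$, we arrive at
 \[
  M\leq B(\|v_0\|_\infty+\delta)+\frac M2.
 \]
 Thus $M\leq2B(\|v_0\|_\infty+\delta)$ for every $T<T_{\max}$, and $T_{\max}=\infty$ by Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
 Let $B$ be the constant of Lemma \ref{window} for $p=2$. Choose $\varepsilon$ so small that the hypothesis gives $\|v_0\|_2\leq\min\{\varepsilon_0,1/(4B)\}$. By Lemma \ref{L2}, we can apply Lemma \ref{window} with $\beta=\lambda$ and $\delta=\|v_0\|_2\leq|\Omega|^{1/2}\|v_0\|_\infty$. So the solution is global, and
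 \[
  \|v(t)\|_\infty\leq2B(1+|\Omega|^{1/2})\,e^{-\lambda t}\|v_0\|_\infty\quad\text{for all } t\geq0.\qedhere
 \]
\end{proof}

\section{Extension to reactions of any order}\label{sec:ext}

It was asked in \cite[Section 5]{Tan18} whether closeness in a suitable $L^p$-norm suffices for general $d$ and $\mu$. On the torus, a result of this kind is \cite[Theorem 5.1]{AKT26}. For \eqref{system}, Lemma \ref{window} reduces the question to one more energy estimate.

\begin{proposition}\label{Lp}
 Let $d\geq1$, $2<p<\infty$ and $p\geq d(\mu-1)/2$, and let $u_\infty\in(0,\infty)^N$ be a complex balanced equilibrium. There are $\varepsilon,\beta,C>0$ with the following property. If $u_0\in L^\infty(\Omega)^N$ is nonnegative, $\mathbb Q\,\overline u_0=\mathbb Q\,u_\infty$ and $\|u_0-u_\infty\|_p\leq\varepsilon$, then the classical solution of \eqref{system} is global, and for all $t\geq0$
 \[
  \|u(t)-u_\infty\|_\infty\leq Ce^{-\beta t}\big(\|u_0-u_\infty\|_\infty+\|u_0-u_\infty\|_p^{2/p}\big).
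 \]
\end{proposition}

\begin{proof}
 Note that $\mu\leq1+2p/d$. Let $z=(|v_i|^{p/2})_{i=1}^N$. Then $\|z\|_2^2$ is comparable to $\|v\|_p^p$, and \eqref{GN} gives
 \[
  I:=\int_\Omega|v|^{p+2p/d}dx\leq C\int_\Omega|z|^{2+4/d}dx\leq C\|z\|_2^{4/d}\|z\|_{H^1}^2.
 \]
 From \eqref{energy} with $\sigma=p-2+2p/d$ we get
 \begin{equation}\label{low}
  \frac d{dt}\|v\|_2^2+4\lambda\|v\|_2^2\leq CI.
 \end{equation}
 Next, multiply the $i$-th equation of \eqref{v} by $p|v_i|^{p-2}v_i/u_{i,\infty}$, integrate, sum over $i$, and add $\|z\|_2^2$ to both sides. Since $|\nabla z_i|^2=\frac{p^2}4|v_i|^{p-2}|\nabla v_i|^2$, this yields
 \begin{equation}\label{high}
  \frac d{dt}\|z\|_2^2+2c_2\|z\|_{H^1}^2\leq C\int_\Omega\big(|v|^p+|F(v)||v|^{p-1}\big)dx\leq C_2\big(\|v\|_2^2+I\big)
 \end{equation}
 with $c_2,C_2>0$. The last step uses \eqref{F} and $|\xi|^p\leq|\xi|^2+|\xi|^{p+2p/d}$.

 Put $A=C_2/(2\lambda)$ and $E=\|z\|_2^2+A\|v\|_2^2$. Adding $A$ times \eqref{low} to \eqref{high}, we find
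 \[
  E'+2c_2\|z\|_{H^1}^2+2\lambda A\|v\|_2^2\leq CI\leq C_3E^{2/d}\|z\|_{H^1}^2.
 \]
 As long as $C_3E^{2/d}\leq c_2$, we therefore have $E'\leq-\gamma E$ with $\gamma=\min\{c_2,\lambda\}\leq1$. Moreover $E$ is continuous on $[0,T_{\max})$, and $E(0)\leq C\|v_0\|_p^2$ if $\varepsilon\leq1$. For small $\varepsilon$, the continuity argument of Lemma \ref{L2} gives $E(t)\leq e^{-\gamma t}E(0)$, and hence
 \[
  \|v(t)\|_p\leq C_4\|v_0\|_p^{2/p}e^{-\gamma t/p}\quad\text{for all } 0\leq t<T_{\max}.
 \]
 After decreasing $\varepsilon$ once more, Lemma \ref{window} applies with $\beta=\gamma/p$ and $\delta=C_4\|v_0\|_p^{2/p}$.
\end{proof}

\end{document}
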